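# BV rigidity at all primes and beyond Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every compact connected Lie group $G$ and every field $k$, the string topology BV algebra of $G$ determines, and is determined by, the algebras $H^*(G;k)$ and $k[\pi_1G]$. We decompose it explicitly into elementary factors, including at the torsion primes. We also treat all simply connected closed manifolds with exterior integral cohomology. Their Gerstenhaber algebra is always that of a product of odd spheres. Their BV algebra is that of the same product exactly when the unit lies in the image of the BV operator, and this condition can fail.

## 1. Introduction

For a closed oriented manifold $M$, the loop homology $\mathbb H_*(LM)=H_{*+\dim M}(LM)$ is a Batalin–Vilkovisky (BV) algebra [CS]. We write $\Delta$ for its operator. Throughout, $G$ is a compact connected Lie group.

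### Previous results

- Hepworth [He] expressed $\mathbb H_*(LG)$ through the Hopf algebra $H_*(\Omega G)$, the homology suspension, and the Pontryagin and intersection products of $G$. He computed it for $SO(n)$ over $\mathbb Q$ and $\mathbb F_2$.
- Tamanoi [T1] computed the integral BV algebra of complex Stiefel manifolds and split it over $\mathbb Q$.
- Menichi [M2, Theorem 41] showed that $\mathbb H_*(LG;\mathbb Q)$ is the loop homology of a product of odd spheres, tensored with the group ring of the torsion of $\pi_1G$.
- The strongest rigidity result we know is due to Mukilraj K [Mu, Theorems A and B]. It extends Menichi's splitting to every ring $R$ for which $H_*(G;R)$ is exterior on odd primitive generators, and classifies the resulting algebras over domains.

Over $\mathbb F_p$, the hypothesis of [Mu] says that $H_*(G;\mathbb Z)$ has no $p$-torsion. It excludes, for example, all five exceptional groups at $p=2$ and every group with $p$-torsion in $\pi_1$.

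We improve that theorem in two directions. Theorems A and B remove the exterior hypothesis over all fields. Theorem C removes the hypothesis that the manifold is a Lie group.

### All groups, all fields

**Theorem A.** *Let $k$ be any field and let $G,G'$ be any compact connected Lie groups. The following are equivalent.*

1. *$\mathbb H_*(LG;k)\cong\mathbb H_*(LG';k)$ as BV algebras.*
2. *They are isomorphic as graded $k$-algebras.*
3. *$H^*(G;k)\cong H^*(G';k)$ as graded $k$-algebras, and $k[\pi_1G]\cong k[\pi_1G']$ as $k$-algebras.*

This follows from a normal form. Let $k=\mathbb F_p$ and let $d$ be odd. Let $h\in\{p,p^2,\dots,\infty\}$. Let $g=2$ if $p$ is odd, and $g\in\{2,4,8,\dots\}$ if $p=2$. Define BV algebras
$$L_d^{h,g}=k[y]/(y^h)\otimes k[x]/(x^g),\qquad \Delta(y^ax^b)=ab\,y^{a-1}x^{b-1}\qquad(d\ge3),$$
$$L_1^{h,g}=k[y^{\pm1}]/(y^h-1)\otimes k[x]/(x^g),\qquad \Delta(y^ax^b)=ab\,y^{a}x^{b-1}.$$
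Here $|x|=-d$ and $|y|=d-1$, and $h=\infty$ means that there is no relation on $y$. By [M1], $L_d^{\infty,2}=\mathbb H_*(LS^d;k)$.

By Borel's theorem on Hopf algebras we can write
$$H^*(G;k)\cong\bigotimes_i k[x_i]/(x_i^{g_i})\otimes Z,\qquad Z=\bigotimes_j k[z_j]/(z_j^{f_j}),\tag{1}$$
with $d_i=\deg x_i$ odd and $e_j=\deg z_j$ even. Write $\pi_1G$ as the product of a finite group $\Gamma$ of order prime to $p$ and of cyclic groups of infinite or $p$-power order.

**Theorem B.** *For every $G$ and every prime $p$ there is an isomorphism of BV algebras*
$$\mathbb H_*(LG;\mathbb F_p)\cong\bigotimes_i L_{d_i}^{h_i,g_i}\otimes\mathbb F_p[\Gamma]\otimes Z\otimes C,$$
*with $\Delta=0$ on the last three factors and $z_j$ placed in degree $-e_j$. The commutative algebra $C$ has one generator of degree $e_jf_j-2$ for each $j$, and one of degree $d_ig_i-2$ for each $i$ with $g_i>2$. The numbers $h_i$ and the relations of $C$ are as follows.*

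1. *The $h_i$ with $d_i=1$ are the orders of the cyclic factors of $\pi_1G/\Gamma$. If $p=2$, they are matched so that $h_i=2$ exactly when $g_i>2$.*
2. *Let $p$ be odd. Then $C$ is polynomial. For each $j$ with $e_j>2$, one index $i$ with $d_i=1+(e_j-2)/p$ has $h_i=p$. All other $h_i$ with $d_i>1$ are $\infty$.*
3. *Let $p=2$. For $d_i>1$, we have $h_i=2$ if $g_i>2$ and $h_i=\infty$ otherwise. For each $j$ with $e_j>2$, one generator of $C$ of degree $e_j/2-1$ has square zero. There are no other relations in $C$.*

*In 2 and 3, different $j$ use different indices or generators.*

If $G$ has no $p$-torsion, then $Z=C=k$ and we recover the mod $p$ case of [Mu, Theorem A]. For the simply connected exceptional groups at their torsion primes, the cohomology rings in [MT] give the table below. Here $L(d,d',\dots)$ is the loop homology of $S^d\times S^{d'}\times\cdots$, and subscripts on $c$ and $z$ are degrees.

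| $G$ | $p$ | $\mathbb H_*(LG;\mathbb F_p)$ |
|---|---|---|
| $G_2$ | 2 | $L_3^{2,4}\otimes L(5)\otimes k[c_{10}]$ |
| $F_4$ | 2 | $L_3^{2,4}\otimes L(5,15,23)\otimes k[c_{10}]$ |
| $E_6$ | 2 | $L_3^{2,4}\otimes L(5,9,15,17,23)\otimes k[c_{10}]$ |
| $E_7$ | 2 | $L_3^{2,4}\otimes L_5^{2,4}\otimes L_9^{2,4}\otimes L(15,17,23,27)\otimes k[c_{10},c_{18},c_{34}]$ |
| $E_8$ | 2 | $L_3^{2,16}\otimes L_5^{2,8}\otimes L_9^{2,4}\otimes L_{15}^{2,4}\otimes L(17,23,27,29)\otimes k[c_{34},c_{38},c_{46},c_{58}]$ |
| $F_4$ | 3 | $L_3^{3,2}\otimes L(7,11,15)\otimes k[z_{-8},c_{22}]/(z_{-8}^3)$ |
| $E_6$ | 3 | $L_3^{3,2}\otimes L(7,9,11,15,17)\otimes k[z_{-8},c_{22}]/(z_{-8}^3)$ |
| $E_7$ | 3 | $L_3^{3,2}\otimes L(7,11,15,19,27,35)\otimes k[z_{-8},c_{22}]/(z_{-8}^3)$ |
| $E_8$ | 3 | $L_3^{3,2}\otimes L_7^{3,2}\otimes L(15,19,27,35,39,47)\otimes k[z_{-8},z_{-20},c_{22},c_{58}]/(z_{-8}^3,z_{-20}^3)$ |
| $E_8$ | 5 | $L_3^{5,2}\otimes L(11,15,23,27,35,39,47)\otimes k[z_{-12},c_{58}]/(z_{-12}^5)$ |

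Theorem B extends to every $\mathbb F_p$-algebra by base change. We make no claim over $\mathbb Z$ for groups with torsion.

### Beyond Lie groups

**Theorem C.** *Let $R$ be a subring of $\mathbb Q$. Let $M$ be a simply connected closed smooth manifold such that $H^*(M;R)$ is exterior on classes of odd degrees $d_1,\dots,d_n$, with $n\ge1$. Put $M_0=\prod_i S^{d_i}$.*

1. *$\mathbb H_*(LM;R)\cong\mathbb H_*(LM_0;R)$ as Gerstenhaber algebras.*
2. *They are isomorphic as BV algebras if and only if $1\in\operatorname{im}\Delta$ in $\mathbb H_*(LM;R)$.*
3. *This condition holds whenever $n\le2$ or $M$ is a Lie group. It also holds over $\mathbb Z$ for $SU(r)/SU(s)$, $Sp(r)/Sp(s)$ and $SU(2r)/Sp(r)$.*
4. *It fails over $\mathbb Z$ for a certain $S^9$-bundle over $S^3\times S^5$.*

The condition in 2 is the loop homology form of the existence of a dilation in the sense of Seidel and Solomon [SS].

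### Method

The last step in the proof of Theorem B is the triangular change of generators, or shear, introduced in [Mu]. At a torsion prime there are two obstacles to it. The suspension has a kernel on indecomposables, and at $p=2$ the shear need not respect the relations $x_i^{g_i}=0$. We overcome both by using Steenrod operations to choose suitable generators of $H_*(\Omega G)$. Theorem C rests on an integral Darboux argument.

## 2. Preliminaries

Until §5.3, coefficients are in $k=\mathbb F_p$. Coproducts are written $\psi$, and $QS$ denotes the indecomposables of an augmented algebra $S$. A basis is *adapted* to a flag if each member of the flag is spanned by part of the basis. Any two flags in a finite-dimensional vector space have a common adapted basis. All bases are homogeneous.

### 2.1. Hopf algebras

We use three standard facts about connected graded Hopf algebras of finite type [MM].

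**(H1)** A commutative one is, as an algebra, a tensor product of algebras $k[u_i]/(u_i^{h_i})$. We call the $u_i$ *Borel generators* and the $h_i$ their *heights*. Each height is a power of $p$ or $\infty$, except that odd generators have height 2 when $p$ is odd.

Suppose that such an algebra $S$ is evenly graded, or that $p=2$. For a power $h$ of $p$, let $Q(h)\subset QS$ be the image of $\{u:u^h=0\}$. Expanding in monomials shows that $Q(h)$ is spanned by the Borel generators of height at most $h$. Hence the pairs (degree, height) are invariants of the graded algebra, even after a field extension. For odd $p$ and general $S$, the same follows by passing to $S/(S^{\rm odd})$.

We will use the following *replacement principle*. If elements $u_i'$ give a basis of $QS$ adapted to the $Q(h)$, and $(u_i')^h=0$ whenever $[u_i']\in Q(h)$, then the $u_i'$ are again Borel generators. Indeed, the evident map from a tensor product of monogenic algebras to $S$ is onto, and dimensions agree in each degree.

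**(H2)** A restricted Lie subalgebra $\mathfrak l$ of the primitives generates a copy of its restricted enveloping algebra. The primitives of this subalgebra are exactly $\mathfrak l$, and the ambient Hopf algebra is free over it.

**(H3)** Let $f:S\to S'$ be a surjection of commutative and cocommutative Hopf algebras. Its *Hopf kernel* $\{u:(1\otimes f)\psi u=u\otimes1\}$ is a sub Hopf algebra whose augmentation ideal generates $\ker f$. In particular, every class in $\ker(QS\to QS')$ has a representative in the Hopf kernel.

### 2.2. Hepworth's formula

Put $\pi=\pi_1G$, $A=H_*(\Omega G)$ and $H=H^*(G)$. The Hopf algebra $A$ is commutative and cocommutative. By Bott [Bo] it is finitely generated and evenly graded. We have $A=k[\pi]\otimes A_0$ as Hopf algebras, where $A_0$ is the homology of the identity component.

Let $I\subset A$ be the augmentation ideal, and put
$$Q=I/I^2=(\pi\otimes k)\oplus QA_0,\qquad V=Q^*.$$
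A *system of generators* of $A$ consists of Borel generators of $A_0$, together with generators $t$ of the cyclic factors of a complement to $\Gamma$ in $\pi$. The height of $t$ is its order, and its class in $Q$ is that of $t-1$. A system of generators gives a basis of $Q$.

Regard $v\in V$ as a functional on $A$ that vanishes on $k\oplus I^2$. The operators $\partial_v=(1\otimes v)\psi$ are derivations of $A$. They commute because $\psi$ is cocommutative.

The suspension $\sigma:A\to H_{*+1}(G)$ vanishes on $k\oplus I^2$ and takes primitive values [He, §2]. Let $P$ be its image, which is oddly graded, and let $\sigma^*:H\to V$ be its transpose.

For $a\in P$, let $\delta_a$ be left Pontryagin multiplication by $a$, transported to $H$ by Poincaré duality. It is a derivation [He, Proposition 3]. If $\mu$ is the multiplication of $G$, then $\mu_*(a\times[G])=0$ for degree reasons. Thus $\mu_*(\mu^*u\cap(a\times[G]))=0$ for $u\in H$. Since $a$ is primitive, expanding this equation gives
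$$\delta_au=\pm(a\otimes1)\psi(u),\tag{2}$$
with a sign that depends only on degrees.

Hepworth's theorem [He, Theorem 1] states that $\mathbb H_*(LG)\cong A\otimes H$ as algebras, with $H^j$ in degree $-j$, and that
$$\Delta=\sum_j\partial_{v_j}\otimes\delta_{a_j}\qquad\text{whenever}\qquad \sigma=\sum_j v_j(-)\,a_j.\tag{3}$$

## 3. Generators of $H^*(G)$

We use the Rothenberg–Steenrod spectral sequence [RS] of $G\simeq B\Omega G$:
$$E_2^{s,*}=\operatorname{Ext}^{s}_A(k,k)\Longrightarrow H.$$
It does not require $\Omega G$ to be connected. It is a spectral sequence of Hopf algebras (compare [Cl]). The coproduct comes from the homomorphisms of Moore loop monoids
$$\Omega G\times\Omega G\xleftarrow{\ \simeq\ }\Omega(G\times G)\to\Omega G,$$
and on $E_2$ it is dual to the shuffle product on $\operatorname{Tor}^A(k,k)$.

Write $F^s$ for the filtration of $H$. We have $E_2^{1,*}=V$, and we put $V_r=E_r^{1,*}\subset V$. The edge map is $\sigma^*$. Therefore $V_\infty=\sigma^*H$ is dual to $P$, and $P$ vanishes on $k\oplus F^2$. Let $W$ be the space of primitives in $E_2^{2,*}$.

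The next lemma is classical for simply connected $G$; see Kane [Ka]. We include a proof that covers all $G$.

**Lemma 1.**

*(a) For any system of generators, $W$ has a basis with one element of total degree $h|y|+2$ for each generator $y$ of finite height $h$. It contains $v^2$ for all $v\in V$. If $p=2$ and $v$ is the dual basis element of a generator $y$, then $v^2\ne0$ exactly when $y$ has height 2.*

*(b) There are a basis $w_j$ of $W$ and powers $q_j\ge p$ of $p$ such that $E_\infty$ is free over*
$$S_\infty=\bigotimes_jk[w_j]/(w_j^{q_j})$$
*on the square-free monomials in a basis of $V_\infty$.*

*(c) The kernel of $\sigma:Q\to P$ has a basis in the degrees $q_j\deg w_j-2$.*

*Proof.* The algebra $A$ is the tensor product of the semisimple algebra $k[\Gamma]$ and one factor for each generator. The Ext algebra of such a factor is $\Lambda(v)$ if $h=\infty$, is $\Lambda(v)\otimes k[w]$ if $2<h<\infty$, and is $k[v]$ with $w=v^2$ if $h=2$. Here $w$ has filtration 2 and total degree $h|y|+2$.

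Elements of $\operatorname{Tor}_1$ have shuffle square zero. So the reduced coproduct maps $E_2^{2,*}$ into the alternating tensors in $V\otimes V$. The products $v_iv_j$ with $i<j$ map to a basis of these tensors. We can therefore make each $w$ primitive by adding a combination of such products. Squares $v^2$ are already primitive. This proves (a). It also shows that the square-free monomials in the $v_i$ span $E_2$ over $\operatorname{Sym}W$. By a dimension count they form a basis.

We now prove the following by induction on $r$. For a suitable basis $w_1,\dots,w_s$ of $W$, the page $E_r$ is free over
$$S_r=k[w_1,\dots,w_s]/(w_1^{q_1},\dots,w_c^{q_c})$$
on the square-free monomials in a basis of $V_r$. Here the $q_j\ge p$ are powers of $p$ with $2q_j\le r$, and $V/V_r$ has a basis in total degrees $q_j\deg w_j-1$ for $j\le c$. The choice of basis of $V_r$ is immaterial, since squares lie in $S_r$.

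Assume this for $r$. By (H2), the primitives of $E_r$ are spanned by $V_r$ and the elements $w_j^{p^i}$. The differential preserves primitives, and odd primitives have filtration 1. Hence $d_rW=0$. Likewise $d_rV_r=0$ unless $r+1=2q$ for a power $q$ of $p$. In that case $d_rV_r$ lies in the span of the $w_j^q$ with $j>c$.

The $q$-th power map is $\mathbb F_p$-linear. After changing the basis of $V_r$ and the $w_j$ with $j>c$, we may thus assume that $d_rv_i=w_{c+i}^q$ for $i\le e$ and $d_rv_i=0$ for $i>e$. Then $(E_r,d_r)$ is a sum of copies of the Koszul complex of the regular sequence $w_{c+1}^q,\dots,w_{c+e}^q$ in $S_r$. The copies are indexed by the square-free monomials in the remaining $v_i$. Taking homology completes the induction.

Since $E_\infty$ is finite-dimensional, eventually $c=s$. This gives (b). It also gives (c), because $\ker\sigma$ is dual to $V/V_\infty$. ∎

Define
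$$B=\{u\in H:\delta_au=0\text{ for all }a\in P\},\qquad X=\{u\in H^{\rm odd}:\delta_au\in k\text{ for all }a\in P\}.$$
For a set $T$ of indices, $x_T$ denotes the ordered product of the $x_i$ with $i\in T$. The next lemma is close to Kac's description of $H$ over an even subalgebra [Kac]; we need its compatibility with the $\delta_a$.

**Lemma 2.**

*(a) The pairing $(a,u)\mapsto\delta_au$ identifies $X$ with $P^*$, and $X\to(QH)^{\rm odd}$ is an isomorphism. For any basis $x_i$ of $X$, the algebra $H$ is free over $B$ on the $x_T$.*

*(b) The algebra $B$ is evenly graded. Its associated graded algebra for the powers of its augmentation ideal $B^+$ is $S_\infty$. The resulting isomorphism $QB\cong W$ sends $x^2$ to $(\sigma^*x)^2$ for $x\in X$.*

*Proof.* First we show that $a^2=0$ in $H_*(G)$ for all $a\in P$. A class $u\in H$ of positive even degree lies in $F^2$. The number $\langle\psi u,a\otimes a\rangle$ depends only on the reduced coproduct of the class of $u$ in $E_\infty^{2,*}$. That tensor is alternating, so the number is zero.

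Let $a_1,\dots,a_n$ be a basis of $P$ and write $\delta_i=\delta_{a_i}$. By (H2), $H_*(G)$ is free over the exterior algebra on the $a_i$. Every $a_i$ annihilates $[G]$, so $[G]=a_1\cdots a_nz$ for some $z$. Omitting one factor at a time and applying Poincaré duality gives odd classes $x_j\in H$ with $\delta_ix_j=\delta_{ij}$.

The identity $u=\delta_1(x_1u)+x_1\delta_1u$ shows that $H$ is free over $\ker\delta_1$ on $1,x_1$. The subalgebra $\ker\delta_1$ contains the other $x_j$ and is stable under the other $\delta_j$. By induction, $H$ is free over $B$ on the $x_T$. In particular $\dim B=2^{-n}\dim H=\dim S_\infty$.

By (2), $\delta_i$ maps $F^s$ to $F^{s-1}$ and induces $\pm(a_i\otimes1)\psi$ on $E_\infty$. These induced derivations kill $W$ and are dual to a basis of $V_\infty$. Their common kernel is therefore $S_\infty$. Hence $\operatorname{gr}_FB\subset S_\infty$, and equality holds by dimension. So $B$ is evenly graded. Since $S_\infty$ is generated in filtration 2, we also get $B\cap F^{2j}=(B^+)^j$. This proves (b).

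If $u\in X$, then $u-\sum_i(\delta_iu)x_i$ is an odd element of $B$, so it vanishes. Thus the $x_i$ form a basis of $X$. The map $X\to(QH)^{\rm odd}$ is onto because $B$ and $X$ generate $H$. It is injective because $P$ pairs perfectly with $X$ and kills decomposables. ∎

For $g=2,4,8,\dots$, put $X(g)=\{x\in X:x^g=0\}$. These subspaces form a flag. If $p$ is odd, then $X(2)=X$.

**Lemma 3.** *There is a subalgebra $Z\subset B$ such that, for every basis $x_i$ of $X$ adapted to this flag,*
$$H=Z\otimes\bigotimes_ik[x_i]/(x_i^{g_i}),\qquad B=Z\otimes\bigotimes_ik[x_i^2]/(x_i^{g_i}),\tag{4}$$
*where $g_i$ is the height of $x_i$. The first decomposition has the form (1).*

*Proof.* For odd $p$, take $Z=B\cong H/(H^{\rm odd})$ and apply Lemma 2.

Let $p=2$. Choose Borel generators of $H$: odd ones $x_i^0$ of heights $g_i$, and even ones $z_j^0$ of heights $f_j$. Let $x_i\in X$ be congruent to $x_i^0$ modulo decomposables, and let $a_i$ be the dual basis of $P$. Write $z_j^0=\sum_Tb_{j,T}x_T$ with $b_{j,T}\in B$, and put $z_j=b_{j,\emptyset}$. Only sets $T$ of even size occur, so $z_j\equiv z_j^0$ modulo decomposables. We claim that $x_i^{g_i}=0$ and $z_j^{f_j}=0$.

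Fix a power $g$ of 2. The set $N=\{u:u^g=0\}$ is a Hopf ideal, being the kernel of an iterated Frobenius map. Use bars for images in $H/N$, and put $J=\{i:g_i>g\}$.

For $i\in J$, the functional $a_i$ vanishes on $N$ by (H1). So $\delta_i$ descends to $\bar H$ by (2). Looking at indecomposables shows that $\bar H$ is generated by $\bar B$ and the $\bar x_i$ with $i\in J$. Since $x_i^2\in B$, the $\bar x_T$ with $T\subset J$ span $\bar H$ over $\bar B$. Applying the $\delta_i$ with $i\in J$ shows that they form a basis, and that the common kernel of these $\delta_i$ is $\bar B$.

For $l\notin J$, the element $\bar x_l$ is odd and lies in that kernel. So $\bar x_l=0$. Taking $g=g_l$ gives $x_l^{g_l}=0$. Taking $g=f_j$ gives
$$0=\bar z_j^0=\sum_{T\subset J}\bar b_{j,T}\bar x_T,$$
so $\bar z_j=0$. This proves the claim.

By the replacement principle, the $x_i$ and $z_j$ are Borel generators. Thus $X(g)$ is spanned by the $x_i$ with $g_i\le g$, and any other adapted basis of $X$ may be substituted for the $x_i$. Let $Z$ be generated by the $z_j$. The formula for $B$ follows because $\delta_i=\partial/\partial x_i$. ∎

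## 4. Generators of $H_*(\Omega G)$

Identify $(QA_0)^*$ with the primitives of the dual Hopf algebra $A_0^*=H^*(\Omega_0G)$. Put
$$V(g)=\sigma^*X(g)\cap(QA_0)^*.$$

**Lemma 4.** *Each $V(g)$ is closed under $p$-th powers in $A_0^*$.*

*Proof.* Let $x\in X(g)$ have degree $2m+1>1$. Write $\mathcal P^m$ for the Steenrod power, meaning $Sq^{2m}$ if $p=2$. Then
$$(\sigma^*x)^p=\mathcal P^m\sigma^*x=\sigma^*\mathcal P^mx.$$
Since $\sigma^*$ kills decomposables, it suffices to show that $\mathcal P^mx$ lies in $X(g)$ modulo decomposables. For odd $p$, this is Lemma 2(a). For $p=2$, the Cartan formula gives $(Sq^{2m}x)^g=Sq^{2mg}(x^g)=0$. Now apply (H1) to the Borel generators in (4). ∎

**Lemma 5.** *Let $\mathfrak l\subset(QA_0)^*$ be a graded subspace closed under $p$-th powers. Let $q\in Q(h)\subset QA_0$ be homogeneous and annihilated by $\mathfrak l$. Then $q$ has a representative $y$ with $y^h=0$ and $\partial_vy=0$ for all $v\in\mathfrak l$. This includes $h=\infty$, where $Q(\infty)=QA_0$ and the condition $y^h=0$ is omitted.*

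*Proof.* Let $A'$ be the Hopf kernel of $A_0\to A_0/\{u:u^h=0\}$, or $A'=A_0$ if $h=\infty$. For finite $h$, every element of $A'$ of positive degree has zero $h$-th power. By (H3), $q$ lifts to some $q'\in QA'$.

Let $\mathfrak l'$ be the image of $\mathfrak l$ in $(A')^*$, and let $U$ be the sub Hopf algebra it generates. By (H2), the primitives of $U$ are $\mathfrak l'$, so $Q(U^*)=(\mathfrak l')^*$. Thus the surjection $A'\to U^*$ kills $q'$ on indecomposables. By (H3), $q'$ has a representative $y$ in the Hopf kernel of this surjection. For $v\in\mathfrak l$ we then have $\partial_vy=v(1)\,y=0$. ∎

**Proposition 6.** *There are a system of generators $y_l$ of $A$, a subset of indices called active, and a basis $(x_l)_{l\text{ active}}$ of $X$ adapted to the flag $X(g)$, with the following properties. Let $v_l$ be the basis of $V$ dual to the $y_l$, and put $\partial_l=\partial_{v_l}$. Let $g_l$ be the height of $x_l$ for active $l$, and put $g_l=\infty$ otherwise.*

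*(a) The $\sigma(y_l)$ with $l$ active form the basis of $P$ dual to the $x_l$. For inactive $l$, $\sigma(y_l)=0$.*

*(b) $\partial_jy_l=0$ whenever $g_j<g_l$.*

*Proof.* In degree zero, $\sigma$ is the Hurewicz isomorphism $\pi\otimes k\to H_1(G)$. We declare all indices of degree zero active. For odd $p$, any cyclic decomposition will do.

For $p=2$, write $\pi=\Gamma\times(\mathbb Z/2)^c\times\pi'$, where the cyclic factors of $\pi'$ have order at least 4, possibly infinite. For $x\in H^1=\operatorname{Hom}(\pi,k)$, the square $x^2$ is the Bockstein of $x$. It vanishes exactly when $x$ kills $(\mathbb Z/2)^c$. Hence $X(2)\cap H^1=\operatorname{Hom}(\pi',k)$. We can therefore choose a basis of $(\mathbb Z/2)^c$ so that the resulting dual basis of $H^1$ is adapted to the flag $X(g)$.

In positive degrees, choose a basis $q_l$ of $QA_0$ adapted both to the flag $Q(h)$ and to the flag of annihilators $V(g)^\perp$. Its dual basis $v_l$ is adapted to the $V(g)$. Call $l$ active if $v_l\in\sigma^*X$. Then $\sigma(q_l)=0$ for inactive $l$, and the remaining $\sigma(q_l)$ complete a basis of $P$. The dual basis $x_l$ satisfies $\sigma^*x_l=\pm v_l$, so it is adapted to the $X(g)$.

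Fix an index $l$ of positive degree. The span of the $v_j$ of positive degree with $g_j<g_l$ is zero or one of the $V(g)$. It annihilates $q_l$, and it is closed under $p$-th powers by Lemma 4. Apply Lemma 5 to this span, with the least $h$ such that $q_l\in Q(h)$. This gives a representative $y_l$ of $q_l$.

By the replacement principle, these $y_l$ are Borel generators. They satisfy (b) when both indices have positive degree. If $y_j$ or $y_l$ has degree zero, then
$$\partial_jy_l=\delta_{jl}\,y_l,\tag{5}$$
because elements of $\pi$ are group-like and $A_0$ is a sub Hopf algebra. So (b) holds in that case too. ∎

## 5. Proofs of Theorems A and B

### 5.1. The splitting

Use the generators of Proposition 6 and the decomposition (4). For active $l$, put $\delta_l=\partial/\partial x_l$. Put $D_l=\partial/\partial y_l$ if $|y_l|>0$, and $D_l=y_l\,\partial/\partial y_l$ if $|y_l|=0$. These derivations are well defined because the finite heights of the $y_l$ are divisible by $p$. All sums below run over active indices.

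By (3), $\Delta=\sum_j\partial_j\delta_j$ on $A\otimes H$. We will conjugate it to
$$\Delta_0=\sum_lD_l\delta_l.$$

For active $j$, the derivation $\partial_j$ kills $k[\Gamma]$. By Proposition 6(b) it also kills every inactive generator. Therefore $\partial_j=\sum_lc_{jl}D_l$, where $c_{jl}=\partial_jy_l$ if $|y_l|>0$, and $c_{jl}=\delta_{jl}$ if $|y_l|=0$. The elements $c_{jl}\in A_0$ have four properties.

- (i) $c_{jl}$ has degree $|y_l|-|y_j|$, and equals $\delta_{jl}$ if $|y_l|\le|y_j|$.
- (ii) $c_{jl}=0$ if $g_j<g_l$, by Proposition 6(b).
- (iii) $D_lc_{jl}=0$. If $|y_j|>0$, this element has negative degree. Otherwise $c_{jl}$ is constant by (5).
- (iv) $\partial_ic_{jl}=\partial_jc_{il}$, because the $\partial_j$ commute.

Define an $(A\otimes Z)$-algebra endomorphism of $A\otimes H$ by
$$\Phi(x_j)=\sum_lc_{jl}x_l.$$
It respects the relations. For odd $p$ this is graded commutativity. For $p=2$, property (ii) gives $\Phi(x_j)^{g_j}=\sum_lc_{jl}^{g_j}x_l^{g_j}=0$.

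By (i), $\Phi$ preserves degrees and is surjective. A surjective endomorphism of a finitely generated module over the commutative ring $A$ is bijective, so $\Phi$ is an automorphism.

Both $\Delta$ and $\Phi^{-1}\Delta_0\Phi$ are sums of composites of two derivations. Such an operator kills 1 and is determined by its values on generators and on products of two generators. Take as generators the elements $u\in A\otimes Z$ and the $x_j$. Both operators vanish on $A\otimes Z$. By (iii),
$$\Delta_0\Phi(ux_j)=\sum_lD_l(uc_{jl})=\partial_ju=\Phi\Delta(ux_j).$$
By (iii) and (iv), for all $i$ and $j$, including $i=j$,
$$\Delta_0\Phi(x_ix_j)=\sum_lD_l\big(c_{il}\Phi(x_j)-c_{jl}\Phi(x_i)\big)=\sum_l(\partial_ic_{jl}-\partial_jc_{il})\,x_l=0.$$
Also $\Delta(x_ix_j)=0$. Hence $\Delta_0\Phi=\Phi\Delta$.

This gives the tensor decomposition in Theorem B. Here $h_l$ is the height of $y_l$, and $C$ is the subalgebra generated by the inactive $y_l$.

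### 5.2. Degrees and heights

By (4), $B$ is a tensor product of truncated polynomial algebras. Its generators are the $z_j$, of height $f_j$, and the $x_i^2$ with $g_i>2$, of height $g_i/2$. So $B\cong S_\infty$ by Lemma 2(b). By Lemma 1(c), the inactive generators have degrees $e_jf_j-2$ and $d_ig_i-2$, as claimed.

**The case $p=2$.** For active $l$, (4) shows that $x_l^2$ is nonzero in $QB$ exactly when $g_l>2$. By Lemmas 2(b) and 1(a),
$$g_l>2\iff v_l^2\ne0\iff h_l=2.\tag{6}$$
This proves assertion 1 of Theorem B, which for odd $p$ holds by construction.

We have $A_0\cong H_*(\Omega K)$, where $K$ is a product of simply connected simple compact groups. The known rings $H^*(K;\mathbb F_2)$ are all generated by classes of odd degree [MT]. Apply the preceding results to $K$. There $Z=k$, so $W$ is spanned by the squares $v_l^2$. By Lemma 1(a), every finite height in $A_0$ is therefore 2.

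Return to $G$ and compare the two bases of $W\cong QB$ in degrees greater than 2. The first is indexed by the generators $y$ of $A_0$ of height 2, and has degrees $2|y|+2$. The second consists of the $x_i^2$ with $g_i>2$ and $d_i>1$, and the $z_j$ with $e_j>2$. By (6), the active $y$ account exactly for the $x_i^2$. The inactive generators of height 2 thus have degrees $e_j/2-1$. This proves assertion 3.

**The case of odd $p$.** By [MT], the cohomology of a simply connected simple group $K$ has even generators only in these cases:

- one of degree 8, for $F_4,E_6,E_7$ at $p=3$;
- two of degrees 8 and 20, for $E_8$ at $p=3$;
- one of degree 12, for $E_8$ at $p=5$.

By Lemmas 1(a) and 2(b), these are the numbers $h|y|+2$ for the generators of $H_*(\Omega K)$ of finite height. Degree 8 forces $(|y|,h)=(2,3)$, and degree 12 forces $(2,5)$. Degree 20 forces $(6,3)$: the alternative $(2,9)$ is excluded because $H_2(\Omega E_8)$ is one-dimensional and its generator already has height 3.

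Thus for every $G$, each generator of $A_0$ of finite height has height $p$. Its degree is 2, or 6 with $p=3$. Inactive generators have degree congruent to $-2$ modulo $2p$, by Lemma 1(c). So all generators of finite height are active. Comparing the two bases of $W\cong QB$ shows that those of positive degree have degrees $(e_j-2)/p$ for $e_j>2$. This proves assertion 2 and completes the proof of Theorem B. ∎

### 5.3. Proof of Theorem A

Now let $k$ be any field. Clearly 1 implies 2.

Assume 2. The quotient of $\mathbb H_*(LG;k)=k[\pi]\otimes A_0\otimes H$ by the ideal generated by elements of positive degree is $k[\pi]\otimes H$. Its degree zero part is $k[\pi]$. Base change along any $k$-algebra map $k[\pi]\to k$ gives $H$. This proves 3.

Assume 3, and first let $k$ have characteristic $p$. By (H1), the algebra $H^*(G;k)$ determines the pairs $(d_i,g_i)$ and $(e_j,f_j)$. The reduced quotient of $k[\pi]$ is a Laurent polynomial ring over the product of fields $k[\Gamma]$. Its subalgebra of elements algebraic over $k$ is $k[\Gamma]$.

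The completion of $k[\pi]$ at any $k$-point is $k[[u_1,u_2,\dots]]/(u_i^{h_i})$, with one variable for each cyclic factor of $\pi/\Gamma$ and $h_i$ the order of that factor. The dimensions of the subspaces $Q(h)$, defined as in (H1), recover these orders.

So condition 3 determines every factor in Theorem B after extension of scalars to $k$, and 1 follows. In characteristic zero, use Menichi's splitting [M2, Theorem 41] in the same way, with $\Gamma$ the full torsion subgroup. ∎

## 6. Proof of Theorem C

Coefficients are now in $R\subset\mathbb Q$, and $\mathcal A=\mathbb H_*(LM;R)$. We use the convention
$$\Delta(ab)=\Delta(a)b+(-1)^{|a|}a\Delta(b)+(-1)^{|a|}\{a,b\}.$$
It gives the graded commutator identity $[\Delta,\{a,-\}]=\{\Delta a,-\}$.

### 6.1. The algebra is free and the bracket is nondegenerate

Let $x_1,\dots,x_n$ be exterior generators of $H^*(M)$. The cobar spectral sequence for $H_*(\Omega M)$ starts from $\operatorname{Ext}_{H^*(M)}(R,R)$, which is polynomial on classes of even degrees $d_i-1$. It therefore collapses. Its edge map is the suspension. So $H_*(\Omega M)$ is $R$-free on the ordered monomials in classes $y_i$ with $\langle x_i,\sigma y_j\rangle=\delta_{ij}$.

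The $x_i$ define a rational equivalence $M\to\prod_iK(\mathbb Q,d_i)$. Hence $H_*(\Omega M;\mathbb Q)$ is commutative, and $H_*(\Omega M)=R[y_1,\dots,y_n]$. It also follows that $LM$ is rationally equivalent to $M\times\Omega M$.

The multiplicative spectral sequence $H^{-*}(M)\otimes H_*(\Omega M)\Rightarrow\mathcal A$ of [CJY] thus collapses rationally. Its initial page is torsion-free, so it collapses over $R$. Regard the $x_i$ as classes of constant loops, and lift the $y_i$ along the edge homomorphism $i_!:\mathcal A\to H_*(\Omega M)$, which is intersection with the fibre. Odd elements square to zero because $\mathcal A$ is torsion-free. We obtain
$$\mathcal A=R[y_1,\dots,y_n]\otimes\Lambda(x_1,\dots,x_n),\qquad |x_i|=-d_i,\quad |y_i|=d_i-1,$$
and $i_!$ is reduction modulo the nilpotent ideal $(x)=(x_1,\dots,x_n)$.

Let $D$ be the degree $-1$ operator on $H^*(LM)$ induced by rotation. Tamanoi [T2, Theorem C] proves that $\{x_i,b\}=\pm(D\,\mathrm{ev}^*x_i)\cap b$. The class $D\,\mathrm{ev}^*x_i$ restricts to $\sigma^*x_i$ on $\Omega M$, so
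$$i_!\{x_i,y_j\}=\pm\,\sigma^*x_i\cap y_j.$$
This equals $\pm\delta_{ij}$ whenever $d_j\le d_i$, so these elements form an invertible triangular matrix. The brackets $\{x_i,x_j\}$ and $\{y_i,y_j\}$ are odd and therefore lie in $(x)$. Hence the matrix of brackets of all the generators is invertible over $\mathcal A$.

### 6.2. An integral Darboux theorem

We use the Cartan calculus of the free graded commutative algebra $\mathcal A\otimes\mathbb Q$. The odd symplectic view of loop homology appears in [T1]. The use of the Euler derivation to find a primitive is standard in graded geometry [Ro], and the iteration is an algebraic form of Moser's method. The point here is that no denominators occur.

Call a derivation *integral* if it preserves $\mathcal A$. Call a one-form *integral* if it lies in the $\mathcal A$-span of the $dx_i$ and $dy_i$.

By §6.1 and the Jacobi identity, the bracket comes from a closed nondegenerate two-form $\omega$ of internal degree $-1$, with $\iota_{\{a,-\}}\omega=\pm da$. Since the matrix of brackets is invertible over $\mathcal A$, contraction with $\omega$ is a bijection from integral derivations to integral one-forms.

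The Euler derivation $e(a)=|a|a$ satisfies $\mathcal L_e\omega=-\omega$. Therefore
$$\omega=d\lambda,\qquad\lambda=-\iota_e\omega,$$
and $\lambda$ is integral.

Give $x_i$ and $dx_i$ *weight* 1, and give $y_i$ and $dy_i$ weight 0. Weight and internal degree have the same parity. Functions have weight at most $n$, and one-forms have weight at most $n+1$. Put
$$\Delta_0=\sum_i\frac{\partial}{\partial y_i}\frac{\partial}{\partial x_i},\qquad\theta=\pm\sum_ix_i\,dy_i,$$
with the sign chosen so that $d\theta$ defines the bracket of $\Delta_0$. By [M1] and the Künneth theorem, $(\mathcal A,\Delta_0)$ is the BV algebra of $M_0$.

The weight 1 part of $\lambda$ has the form $\sum a_i(y)\,dx_i+\sum b_{ij}(y)\,x_i\,dy_j$. After subtracting $d(\sum a_ix_i)$ from $\lambda$, it becomes $\pm\sum x_j'\,dy_j$, where the $x_j'$ are $R[y]$-linear combinations of the $x_i$. Nondegeneracy of $\omega$ modulo $(x)$ says that this linear substitution is invertible over $R[y]$. Taking the $x_j'$ as new generators, we may assume that $\lambda-\theta$ has weight at least 3.

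Let $\xi$ be an integral derivation of degree 0 that raises weight by $w>0$. Let $\phi_\xi$ be the algebra endomorphism sending each generator $z$ to $z+\xi(z)$. On functions and on forms,
$$\phi_\xi=1+\mathcal L_\xi+(\text{terms raising weight by at least }2w).\tag{7}$$
In particular, $\phi_\xi$ is an automorphism of $\mathcal A$.

**Lemma 7.** *Let $w\ge2$ be even. Let $\lambda'$ be an integral one-form of degree $-1$ such that $\lambda'-\theta$ has weight at least $w+1$. Then there is a graded automorphism $\phi$ of $\mathcal A$ such that $\phi(d\lambda')=d\theta$ and $\phi-1$ raises weight by at least $w$.*

*Proof.* Let $\lambda'_{w+1}$ be the part of weight $w+1$. Define an integral derivation $\xi$ by $\iota_\xi d\theta=-\lambda'_{w+1}$. It has degree 0 and raises weight by $w$. By (7) and Cartan's formula,
$$\phi_\xi\lambda'=\theta+d\iota_\xi\theta+(\text{terms of weight at least }w+3).$$
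Discard the exact term and repeat with $w+2$. The process stops because weights are bounded. ∎

Applying Lemma 7 to $\lambda$ proves part 1 of Theorem C.

### 6.3. The BV operator

We may now assume that $\Delta$ and $\Delta_0$ define the same bracket. Both this bracket and $\Delta_0$ lower weight by 1.

The difference $\Delta-\Delta_0$ is a derivation of the product and of the bracket. Its contraction with $d\theta$ is therefore a closed integral one-form. By the Poincaré lemma over $\mathbb Q$,
$$\Delta=\Delta_0+\{f,-\}$$
for a unique $f\in\mathcal A\otimes\mathbb Q$ of degree 0 without constant term. Moreover $df$ is integral. Every monomial of $f$ contains some $x_i$, so its coefficient appears up to sign in $\partial f/\partial x_i$. Hence $f\in\mathcal A$.

Suppose $f\ne0$, and let $f_w$ be its part of lowest weight. Then $w\ge2$ is even. The lowest weight part of the equation $\Delta^2=0$ is $\{\Delta_0f_w,-\}=0$. So $\Delta_0f_w$ is a constant of degree 1, and
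$$\Delta_0f_w=0.\tag{8}$$

Now assume $\Delta\eta=1$. Decompose $\eta=\eta_1+\eta_3+\cdots$ by weight. The parts of this equation in weights 0 and $w$ are
$$\Delta_0\eta_1=1,\qquad\Delta_0\eta_{w+1}+\{f_w,\eta_1\}=0.$$
Put $u=-(f_w\eta_1+\eta_{w+1})\in\mathcal A$. These two equations and (8) give $\Delta_0u=-f_w$.

The derivation $\xi=\{u,-\}$ has degree 0 and raises weight by $w$. By (7),
$$\phi_\xi\theta=\theta+d(\iota_\xi\theta\pm u)+(\text{terms of weight at least }2w+1).$$
By Lemma 7, we can correct $\phi_\xi$ to an automorphism $\phi$ that preserves $d\theta$, and such that $\phi-1-\xi$ raises weight by at least $2w$.

Then $\phi^{-1}\Delta\phi$ is a BV operator with the same bracket. Its difference from $\Delta_0$ raises weight by at least $w-1$. The component that raises weight by exactly $w-1$ is
$$\{f_w,-\}+[\Delta_0,\xi]=\{f_w+\Delta_0u,-\}=0.$$
So conjugation by $\phi$ increases the lowest weight of $f$. It also preserves the condition $1\in\operatorname{im}\Delta$. After finitely many steps we reach $f=0$.

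Conversely, $\Delta_0(y_1x_1)=1$, so the condition is necessary. This proves part 2.

### 6.4. Manifolds that satisfy the condition

If $n=1$, there are no functions of weight at least 2, so $f=0$. If $n=2$, then $f=c(y)x_1x_2$ with $c$ of positive degree. Equation (8) says that both partial derivatives of $c$ vanish, so again $f=0$.

Next let a simply connected compact Lie group $K$ act on $M$, with orbit map $o:K\to M$. By [M2, §4], the map $(\gamma,m)\mapsto\gamma(-)m$ induces a homomorphism of BV algebras
$$H_*(\Omega K)\otimes H^{-*}(M)\to\mathcal A,$$
where the source has operator $\Delta(a\otimes x)=\sum a_{(1)}\otimes\sigma(a_{(2)})\,x$.

Let $q=\min d_i$. Suppose that $x\in H^q(M)$ and $a\in H_{q-1}(\Omega K)$ satisfy $\langle o^*x,\sigma a\rangle=1$. Since $H^j(M)=0$ for $0<j<q$, only one term of $\Delta(a\otimes x)$ survives. The computation leading to (2), applied to the action, gives
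$$\Delta(a\otimes x)=1\otimes\sigma(a)x=\pm\langle o^*x,\sigma a\rangle=\pm1.$$

By the first paragraph of §6.1 applied to $K$, such an $a$ exists whenever $H^*(K)$ is exterior and $o^*x$ belongs to a set of exterior generators. This covers $M=K$. It also covers the three listed families of homogeneous spaces. For each of them the integral cohomology is exterior, and its generators pull back to part of a set of exterior generators of the acting group [MT]. This proves part 3.

### 6.5. A manifold that does not

The octonionic Hopf bundle over $S^8$ has rank 8 and $w_8\ne0$. Let $\zeta$ be its pullback along a map $S^3\times S^5\to S^8$ of degree one. Let $M$ be the unit sphere bundle of $\zeta\oplus\mathbb R^2$. It is simply connected, of dimension 17.

The manifold $M$ is the fibrewise one-point compactification of $\zeta\oplus\mathbb R$. The Thom class of that bundle gives a class $x_9\in H^9(M;\mathbb Z)$ that restricts to a generator on the fibre. By Leray–Hirsch, $H^*(M;\mathbb Z)=\Lambda(x_3,x_5,x_9)$, with generators indexed by degree. Modulo 2,
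$$Sq^8x_9=w_8(\zeta)\,x_9=x_3x_5x_9.$$

On $H^*(LM;\mathbb F_2)$, the operator $D$ is the transpose of $\Delta$. It is a derivation, satisfies $D^2=0$, and commutes with Steenrod squares. Put $x=\mathrm{ev}^*x_9$. Following Bökstedt and Ottosen [BO], consider
$$z=Sq^8x+x\,Dx\in H^{17}(LM;\mathbb F_2).$$
Since $Dx$ has degree 8,
$$Dz=Sq^8Dx+(Dx)^2=0.$$
So $z$ vanishes on the image of $\Delta$.

On the constant loops $Dx$ restricts to zero, and $z$ restricts to $x_3x_5x_9$. Thus $z$ takes the value 1 on the fundamental class of the constant loops, which is the unit of loop homology. The unit is therefore not in the image of $\Delta$ over $\mathbb F_2$, and hence not over $\mathbb Z$. This proves part 4. ∎

In particular, $M$ and $S^3\times S^5\times S^9$ have isomorphic integral cohomology rings and isomorphic integral Gerstenhaber algebras, but their BV algebras differ. So the analogue of Theorem A for general manifolds is false, even when the cohomology is exterior.
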